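# Equidistribution with an error rate for thin subgroups and Diophantine approximation in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf K$ be a field of formal Laurent series over a finite field. We prove exponential equidistribution in $SL(d,\mathbf K)/SL(d,\mathbf Z)$ for expanding translates of every orbit of a closed additive group $L$ of matrices, provided that $L$ stays away, at all small scales, from subvarieties and from subfields. The group $L$ need not be algebraic or self-similar, and its dimension can be arbitrarily small. We deduce pointwise equidistribution with an error rate, a weighted counting formula and a Khintchine-type theorem on every coset of $L$. There is no restriction on the characteristic.

## 1. Introduction

Fix a finite field $\mathbb F_q$ of characteristic $p$. Put $\mathbf K=\mathbb F_q((t^{-1}))$, $\mathbf Z=\mathbb F_q[t]$, $\mathcal O=\mathbb F_q[[t^{-1}]]$ and $|f|=q^{\deg f}$. For $d=m+n$, write $G=SL(d,\mathbf K)$, and let $X=G/SL(d,\mathbf Z)$ be the space of unimodular lattices, with Haar probability measure $\mu$. Choose positive integers $a_i$ with $a_1+\dots+a_m=a_{m+1}+\dots+a_d$, and set
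$$g=\operatorname{diag}(t^{a_1},\dots,t^{a_m},t^{-a_{m+1}},\dots,t^{-a_d}),\qquad H=\left\{u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}\right\}.$$
We identify $H$ with the additive group $\mathrm{Mat}_{m\times n}(\mathbf K)$.

Kwon and Lim [KL] asked for which proper subgroups $L$ of $G$ almost every point of an $L$-orbit is Birkhoff generic for $g$. The full horospherical group has this property (see [Mo]). They proved it for $L=H$, with an error rate, following Kleinbock, Shi and Weiss [KSW].

Over $\mathbb R$, a closed subgroup of $H$ is locally a linear subspace. Over $\mathbf K$, any system of $\mathbb F_p$-linear relations among the digits defines a closed subgroup. Most of these groups are neither algebraic nor normalized by a power of $g$. We give a criterion which applies to them.

Put $B_0=\mathrm{Mat}_{m\times n}(\mathcal O)$, $B_j=g^jB_0g^{-j}$ and $L_j=g^jLg^{-j}$. The closed subgroups of $H$ form a compact space in the Chabauty topology. In it, $L^{(i)}\to L$ means that, for each $j$, the groups $L^{(i)}\cap B_j$ and $L\cap B_j$ eventually have the same image in $B_j/B_{-j}$.

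**Definition.** A closed subgroup of $H$ is *non-degenerate* if

1. it is Zariski dense in $H$, and
2. it is not contained in $\mathbf k\xi_1+\dots+\mathbf k\xi_{mn}$ for any proper closed subfield $\mathbf k\subset\mathbf K$ and any $\xi_i\in H$.

We call $L$ *admissible* if every group in the closure $\mathcal L$ of $\{L_j:j\ge0\}$ is non-degenerate.

Let $\lambda_L$ be the Haar probability measure of $L\cap B_0$. Let $K_0=SL(d,\mathcal O)$, let $K_l$ be its principal congruence subgroup of level $l$, and let $\delta(x)$ be the least supremum norm of a nonzero vector of $x\in X$.

**Theorem 1.1 (Effective equidistribution).** *Let $L$ be admissible. There are $C,\kappa>0$ such that for all $L'\in\mathcal L$, $x\in X$, $k,l\ge0$ and every bounded $K_l$-invariant function $\varphi$,*
$$\left|\int\varphi(g^kux)\,d\lambda_{L'}(u)-\int_X\varphi\,d\mu\right|\le C\left(\frac{q^l}{\delta(x)}\right)^{C}q^{-\kappa k}\|\varphi\|_\infty .$$

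As in [KL], let $\alpha(x)$ be the largest reciprocal covolume of a submodule of $x$. Let $C_\alpha(X)$ consist of the $\mu$-almost everywhere continuous functions with $|\varphi|\ll\alpha$.

**Theorem 1.2 (Pointwise equidistribution).** *Let $L$ be admissible, $x\in X$ and $\varepsilon>0$. Let $\varphi$ be $K_l$-invariant with $|\varphi|\ll\alpha$. For almost every $u\in L$,*
$$\frac1N\sum_{k=0}^{N-1}\varphi(g^kux)=\int_X\varphi\,d\mu+O\big(N^{-1/2}(\log N)^{e+\varepsilon}\big),$$
*where $e=3/2$ if $\varphi$ is bounded or $d\ge3$, and $e=2$ otherwise. Moreover, for almost every $u\in L$ the averages converge to $\int\varphi\,d\mu$ for all $\varphi\in C_\alpha(X)$.*

For the Diophantine consequences, put $\|\mathbf x\|_\alpha=\max_i|x_i|^{1/a_i}$ and $\|\mathbf y\|_\beta=\max_j|y_j|^{1/a_{m+j}}$. Let $N_R(T,A)$ count the $(\mathbf p,\mathbf q)\in\mathbf Z^m\times\mathbf Z^n$ with
$$\|A\mathbf q-\mathbf p\|_\alpha\|\mathbf q\|_\beta<q^R,\qquad 1\le\|\mathbf q\|_\beta<q^T .$$
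Let $F=\{(\mathbf x,\mathbf y):\|\mathbf x\|_\alpha\|\mathbf y\|_\beta<q^R,\ 1\le\|\mathbf y\|_\beta<q\}$. Normalize volume by $\operatorname{vol}(\mathbf K^d/\mathbf Z^d)=1$.

**Theorem 1.3 (Counting).** *Let $L$ be admissible and $A_0\in H$. For almost every $A\in A_0+L$,*
$$N_R(T,A)=T\operatorname{vol}(F)+O\big(T^{1/2}(\log T)^{2+\varepsilon}\big).$$
*If $\mathcal C\subset\mathbf K^d$ is a $g$-invariant Borel set with null boundary, then for almost every such $A$ the number of these solutions with $(A\mathbf q-\mathbf p,\mathbf q)\in\mathcal C$ is $T\operatorname{vol}(F\cap\mathcal C)+o(T)$.*

For any positive function $\psi$, let $W(\psi)$ be the set of $A$ for which $\|A\mathbf q-\mathbf p\|_\alpha<\psi(\|\mathbf q\|_\beta)$ is solvable for infinitely many $\mathbf q$.

**Theorem 1.4 (Khintchine dichotomy).** *Let $L$ be admissible and $A_0\in H$. Then $W(\psi)$ has zero or full measure in $A_0+L$, according as it has zero or full measure in $H$.*

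In particular, the Khintchine–Groshev theorem of de Mathan and Kristensen [dM, Kr] holds on every coset of a group which is admissible for equal weights.

**Examples.** Call $S\subset\mathbb Z$ *aperiodic* if there is $\ell$ such that, within every interval of length $\ell$, the differences of the elements of $S$ have greatest common divisor $1$. Such sets can have arbitrarily small density. An example is $\{\lfloor k\vartheta\rfloor:k\in\mathbb Z\}$ with $\vartheta>1$ irrational.

(a) Let $L$ consist of the matrices whose $(i,j)$ entry involves only powers $t^k$ with $k$ in an aperiodic set $S_{ij}$. Every member of $\mathcal L$ has the same form. It is a product of infinite sets, hence Zariski dense. A field $\mathbf k$ as in condition 2 would contain $\mathbb F_q$ and $t$. So $L$ is admissible for all weights. Since $A_0$ is arbitrary, the theorems hold however the remaining digits are prescribed.

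(b) Let $m=n=1$. Every closed $\mathbb F_q$-subspace whose set of degrees is aperiodic is admissible, because $\mathbf k$ would contain $\mathbb F_q$ and a uniformizer. Thus the constrained digits may be arbitrary affine functions of all the earlier ones.

(c) Let $m=n=1$. Every compact Ahlfors regular subgroup of dimension greater than $1/2$ is admissible, because proper closed subfields have dimension at most $1/2$.

Neither condition in the definition can be dropped. If $n=1<m$ and $L$ is a coordinate hyperplane, the trajectories starting in $L\mathbf Z^d$ diverge. If $L=\mathrm{Mat}_{m\times n}(\mathbf k)$ with $\mathbf k=\mathbb F_q((t^{-2}))$, then $g^{2k}L\mathbf Z^d$ stays in a closed orbit of $SL(d,\mathbf k)$. So the threshold in (c) is sharp. Indeed, Baum and Sweet [BS] showed that the series over $\mathbb F_2$ with all partial quotients linear form a coset of a group of dimension $1/2$. We do not classify the behaviour of inadmissible groups. Our exponent $\kappa$ comes from a compactness argument and is not explicit.

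The closest earlier results concern real fractals. Simmons and Weiss [SW] proved genericity for self-similar measures. Bénard, He and Zhang [BHZ1, BHZ2] proved effective equidistribution and Khintchine's theorem for them, and weighted and self-affine versions are in [AG, Z]. These works use an iterated function system, which our groups need not have. Over $\mathbf K$, Pedersen [P] treated a Cantor set with denominators of a special form.

Our overall plan is to reach nearly full dimension and then apply a spectral gap. It comes from [BFLM, LMW, BH], and submodularity is used for this purpose in [BH, BHZ2]. Those proofs rely on projection theorems over $\mathbb R$, which has no proper closed subfield. We use no projection theorem. Instead we pass to scale-invariant random measures, as in Furstenberg [F] and Hochman [Ho]. If the dimension does not grow, these measures are products. The mechanism of the high entropy method of Einsiedler and Katok [EK] then produces a random subgroup of the Lie algebra, which we determine algebraically.

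Section 2 contains the non-divergence estimate. Random subgroups are treated in Section 3 and the growth of dimension in Section 4. Theorems 1.1 and 1.2 are proved in Section 5, and Theorems 1.3 and 1.4 in Section 6.

## 2. Quantitative non-divergence

From now on $L$ is admissible, except in Section 3. Constants may depend on $q$, $g$ and $\mathcal L$. The set $\mathcal L$ is compact, and $L'_j\in\mathcal L$ whenever $L'\in\mathcal L$ and $j\ge0$. We write $\|\cdot\|$ for the supremum norm of a vector, of a matrix, or of the coefficients of a polynomial.

**Lemma 2.1.** *There are $c,\theta>0$ such that for every $L'\in\mathcal L$ and every nonzero polynomial $P$ on $H$ of degree at most $d$:*

1. *$\max_{L'\cap B_0}|P|\ge c\|P\|$;*
2. *$\lambda_{L'}\{|P|<\zeta\|P\|\}\ll\zeta^{\theta}$ for all $\zeta>0$;*
3. *for each $\rho\ge0$, the group $t^\rho L'$ contains an element $A$ with $c\le\|A\|\le1$.*

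*Proof.* The pairs $(L',P)$ with $\|P\|=1$ form a compact space. By Zariski density, there is $j$ such that $\max_{L'\cap B_j}|P|$ is bounded below on this space. Applying this to $L'_j$ and $P(g^{-j}\cdot g^j)$ gives (1).

For (2), let $\|P\|=1$ and choose $r$ with $q^{-r}<c$. Then $|P|\ge c$ on a whole coset of $L'\cap B_{-r}$ in $L'\cap B_0$. There are at most $b=[B_0:B_{-r}]$ cosets. Translation and conjugation identify each of them with $L'_r\cap B_0$, and turn $P$ into a polynomial of norm at least a constant $c_1\in(0,1)$. By induction,
$$\lambda_{L'}\{|P|<cc_1^{i-1}\}\le(1-1/b)^i .$$

For (3), let $w_0=\min(a_i+a_{m+j})$ and $k=\lceil\rho/w_0\rceil$. Apply (1) to $L'_k$ and to a matrix entry where this minimum is attained. Conjugate the resulting element by $g^{-k}$, and decrease $c$. ∎

A vector $v$ in a rational representation of $G$ has *weight* $w$ if $gv=t^wv$. The following expansion property is standard; compare [Sh].

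**Lemma 2.2.** *An $H$-fixed vector is a sum of $H$-fixed vectors of nonnegative weights. An $H$-fixed vector of weight zero is fixed by $G$.*

*Proof.* The diagonal torus normalizes $H$, so we may assume that it acts on the vector through a character $\chi$. For $i\le m<j$, the vector is a highest weight vector for the copy of $SL_2$ on the coordinates $i,j$. Hence $\langle\chi,e_i-e_j\rangle\ge0$, and equality forces this $SL_2$ to fix the vector. These copies of $SL_2$ generate $G$. The lemma follows because the cocharacter defining $g$ is
$$(a_1+\dots+a_m)^{-1}\sum_{i\le m<j}a_ia_j(e_i-e_j).\qquad∎$$

**Proposition 2.3.** *There is $C$ such that for all $L'\in\mathcal L$, $x\in X$ and $k\ge C+d\log_q\delta(x)^{-1}$,*
$$\int\delta(g^kux)^{-\theta/2}\,d\lambda_{L'}(u)\le C.$$

*Proof.* We use the following case of the theorem of Kleinbock and Tomanov ([KT, §6]; see also [Gh]). Let $Y$ be a compact ultrametric space with a doubling probability measure $\lambda$, and let $\gamma:Y\to G$ be continuous. For a primitive submodule of $x$, let $v$ be the exterior product of a basis and put $f_v(y)=\|\gamma(y)v\|$. Suppose that every $f_v$ has supremum at least $1$, and that on every ball $B$,
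$$\lambda\{y\in B:f_v(y)<\zeta\sup\nolimits_Bf_v\}\le C_0\zeta^\theta\lambda(B).$$
Then $\lambda\{\delta(\gamma(y)x)<\zeta\}\ll\zeta^\theta$, with a constant depending only on $d$, $C_0$ and the doubling constant.

Take $Y=L'\cap B_0$ and $\gamma(u)=g^ku$. Let the balls of radius $q^{-j}$ be the cosets of $L'\cap B_{-j}$. The doubling constant is uniformly bounded, and the inequality on balls is Lemma 2.1(2) for the groups $L'_j$.

It remains to bound the supremum for $v\in\bigwedge^r\mathbf K^d$ with $0<r<d$. By Lemma 2.2, the $H$-fixed vectors form a coordinate subspace on which all weights are at least $1$. Let $\pi$ be the coordinate projection onto it. The span of $Hv$ contains a nonzero fixed vector, so the linear map sending $v$ to the polynomial $A\mapsto\pi(u_Av)$ is injective. Lemma 2.1(1) now gives
$$\sup_{u\in Y}\|g^kuv\|\gg q^k\|v\|\ge q^k\delta(x)^d.\qquad∎$$

We also recall some reduction theory. Every $K_0$-orbit in $X$ contains a lattice $x=\bigoplus t^{b_i}\mathbf Z$ with $\sum b_i=0$. Counting its stabilizer gives $\mu(K_0x)\asymp q^{-\sum_{i<j}|b_i-b_j|}$. Here $\delta(x)=q^{\min b_i}$ and $\alpha(x)=q^b$, where $b=\sum\max(b_i,0)$. We have $\sum_{i<j}|b_i-b_j|\ge db$, and $O((b+1)^{d-2})$ orbits have a given $b$. Therefore
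$$\mu(K_0x)\gg\delta(x)^{d^3},\qquad\mu\{\alpha>T\}\ll T^{-2},\qquad\alpha\in L^2(\mu)\ \text{ if }d\ge3.\tag{2.1}$$
The same description shows that $x$ has $O(\alpha(x))$ vectors in any fixed bounded set.

## 3. Stationary subgroups of the Lie algebra

Fix an ergodic measure preserving transformation $T$ of a probability space. Let $W$ be a finite dimensional $\mathbf K$-vector space. A *box* is a compact open $\mathcal O$-submodule of $W$. A *stationary subgroup* is a random closed additive subgroup $Q\subset W$ with $Q\circ T=tQ$. Relations between such groups are meant almost surely. Define
$$\dim Q=\mathbb E\log_q[Q\cap U:Q\cap t^{-1}U].$$
This does not depend on the box $U$. Indeed, for $U'\subset U$, the indices $[Q\cap U:Q\cap U']$ and $[Q\cap t^{-1}U:Q\cap t^{-1}U']$ have the same law.

**Lemma 3.1.**

1. *If $Q'\subset Q$ are stationary and have the same dimension, then $Q'=Q$.*
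2. *For a linear map $\pi$ on $W$, we have $\dim Q=\dim(Q\cap\ker\pi)+\dim\overline{\pi Q}$.*

*Proof.* (1) For every $j$, the groups $Q'\cap t^jU$ and $Q\cap t^jU$ have the same image modulo $t^{j-1}U$. Use successive approximation and the closedness of $Q'$.

(2) Write $W=\ker\pi\oplus W_2$, choose boxes $U_1,U_2$ in the two summands, and put $Q(i,j)=Q\cap(t^iU_1\oplus t^jU_2)$. By stationarity, for every $k$,
$$\dim Q=\mathbb E\log_q[Q(k,0):Q(k,-1)]+\mathbb E\log_q[Q(0,-k-1):Q(-1,-k-1)].$$
The first index is the order of the image of $Q(k,0)$ in $U_2/t^{-1}U_2$. As $k\to\infty$, this image increases to that of $\overline{\pi Q}\cap U_2$. The second index is the order of the image of $Q(0,-k-1)$ in $U_1/t^{-1}U_1$. By compactness, this image decreases to that of $Q\cap U_1$. ∎

Equip subspaces of $W$ with their intersections with $Q$, and quotients with the closures of the images of $Q$. Write $\mathsf d(Y)=\dim(Q\cap Y)$ for a subspace $Y$. Lemma 3.1(2) gives $\mathsf d(Y/Z)=\mathsf d(Y)-\mathsf d(Z)$ for $Z\subset Y$, and
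$$\mathsf d(Y+Z)+\mathsf d(Y\cap Z)\ge\mathsf d(Y)+\mathsf d(Z)\tag{3.1}$$
for all $Y,Z$.

Call $(W,Q)$ *semistable of slope $s$* if $\mathsf d(Y)\le s\dim Y$ for all $Y$, with equality for $Y=W$. The subspaces giving equality are *tight*. A *morphism* $(W,Q)\to(W',Q')$ is a linear map $\pi$ with $\pi Q\subset Q'$.

By Lemma 3.1, a morphism between semistable pairs of slope $s$ has tight kernel and image, and $\overline{\pi Q}=Q'\cap\pi W$. Direct sums, tight subspaces and quotients by tight subspaces are again semistable of slope $s$. These pairs therefore form an abelian category in which every object has finite length.

**Lemma 3.2.** *There is a filtration $0=Z_0\subset\dots\subset Z_r=W$, invariant under all automorphisms of $(W,Q)$, whose successive quotients are semistable of slopes $s_1>\dots>s_r$. For every subspace $Y$,*
$$\mathsf d(Y)\le\sum_is_i\big(\dim(Y\cap Z_i)-\dim(Y\cap Z_{i-1})\big).\tag{3.2}$$

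*Proof.* This is the Harder–Narasimhan construction. Let $s_1=\sup\mathsf d(Y)/\dim Y$ and $\beta(Y)=\mathsf d(Y)-s_1\dim Y\le0$. Let $j$ be the largest dimension in which $\sup\beta=0$. Choose $c>0$ with $\beta\le-c$ in all larger dimensions.

If $\dim Y=j$ and $\beta(Y),\beta(Y')>-c/2$, then (3.1) gives $\beta(Y+Y')>-c$, so $Y'\subset Y$. Thus there is only one such $Y$. It has $\beta(Y)=0$ and contains every subspace on which $\beta$ vanishes. Call it $Z_1$ and continue in $W/Z_1$. Inequality (3.2) follows by applying (3.1) to $Y\cap Z_i$ and $Z_{i-1}$. ∎

Let $V=\mathfrak{sl}_d(\mathbf K)=\bigoplus_wV_w$ be the weight decomposition for the adjoint action, and let $w_+$ be the largest weight. Let $\mathfrak h,\mathfrak l,\mathfrak h^-$ be the upper right, block diagonal and lower left parts of $V$. Let $\mathfrak z$ be its subspace of scalar matrices, which is zero unless $p\mid d$. We identify $\mathfrak h$ with $H$. For $z\in\mathfrak h^-$,
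$$u_\xi z=z+[\xi,z]-\xi z\xi.\tag{3.3}$$

**Proposition 3.3.** *Let $L$ be non-degenerate. Let $Q=\bigoplus_w(Q\cap V_w)$ be an $L$-invariant stationary subgroup of $V$. Assume that $Q\cap\mathfrak h\ne0$ and, if $d=2$, that $Q\cap\mathfrak h$ is non-degenerate. If*
$$\sum_ww\,\mathsf d(V_w)\le0,$$
*then $Q=V$.*

*Proof.* It suffices to show that $V_w\subset Q$ for $w\ne0$. In that case (3.3) shows that $Q$ contains $\sum_{\xi\in L}[\xi,\mathfrak h^-]=\mathfrak l$, which contains $V_0$.

*The case $p=d=2$.* Put $Q_+=Q\cap\mathfrak h$ and $Q_-=Q\cap\mathfrak h^-$. By (3.3), $\xi^2Q_-\subset Q_+$ for $\xi\in L$. Since $\dim Q_+\le\dim Q_-$, equality holds for $\xi\ne0$.

The scalars $c$ with $cQ_+\subset Q_+$ form a closed subfield, by Lemma 3.1(1). It contains the squares of all ratios of nonzero elements of $L$. These ratios generate a dense subfield of $\mathbf K$, so $Q_+$ is a vector space over the subfield of squares, which has index two. Being non-degenerate, $Q_+$ equals $\mathfrak h$. Then $Q_-=\mathfrak h^-$ as well. We exclude this case from now on.

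*Step 1: $\bar V=V/\mathfrak z$ is semistable.* The subspaces $Z_i\subset V$ of Lemma 3.2 are $L$-invariant, hence $H$-invariant. Put $V_{\le j}=\bigoplus_{w\le j}V_w$. The largest weight occurring in the exterior product of a basis of a subspace $Z$ is
$$\operatorname{wt}Z=w_+\dim Z-\sum_{j=-w_+}^{w_+-1}\dim(Z\cap V_{\le j}).$$
Since $\operatorname{wt}V=0$, inequality (3.2) gives
$$0\ge\sum_ww\,\mathsf d(V_w)=w_+\mathsf d(V)-\sum_{j=-w_+}^{w_+-1}\mathsf d(V_{\le j})\ge\sum_{i<r}(s_i-s_{i+1})\operatorname{wt}Z_i .$$
By Lemma 2.2, every $Z_i$ is $G$-invariant. The only $G$-invariant subspaces of $V$ are $0$, $\mathfrak z$ and $V$. Hence either $V/\mathfrak z$ or $V$ is semistable.

In the latter case $V_0$ is tight, being a direct summand. So is $\mathfrak z=V_0\cap\bigcap_{u\in L}\ker(u-1)$. In both cases $\bar V$ is semistable. Its slope $s$ is positive because $Q\cap\mathfrak h\ne0$. We must prove that $s=1$.

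*Step 2: a simple object.* We work in the category of semistable pairs of slope $s$. The $H$-fixed subspace of $\bar V$ is $\mathfrak h$. Since $(p,d)\ne(2,2)$, the $H$-fixed subspace of $\bar V/\mathfrak h$ is $\bar{\mathfrak l}=\mathfrak l/\mathfrak z$. Both are intersections of kernels of the morphisms $u-1$ with $u\in L$. Hence both are objects of the category.

Choose a simple subobject $S$ of $V_{-w_+}\subset\mathfrak h^-$. Let $\overline{\mathbf K}$ be an algebraic closure. We claim that
$$\text{for }0\ne z\in S\otimes\overline{\mathbf K},\text{ the }\overline{\mathbf K}\text{-span of }Lz\text{ contains }\mathfrak h.\tag{3.4}$$
By Zariski density this span contains all $u_\xi z$. Separating the degrees in (3.3), we see that it contains all $\xi z\xi$. Suppose that $\operatorname{tr}(y\xi z\xi)=0$ for all $\xi$, where $y\in\mathfrak h^-\otimes\overline{\mathbf K}$. Taking $\xi=bc^{\mathsf T}$ of rank one gives $(c^{\mathsf T}yb)(c^{\mathsf T}zb)=0$ identically, so $y=0$. This proves (3.4).

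The object $Z=\sum_{u\in L}uS$ is a sum of copies of the simple object $S$, hence a direct sum of such copies. It contains $\mathfrak h$. So $\mathfrak h$ is a direct sum of copies of $S$, and there is a morphism $\pi:Z\to S$ with $\pi(\mathfrak h)=S$. The morphisms
$$u_\xi-1=\operatorname{ad}\xi:\bar{\mathfrak l}\to\mathfrak h,\qquad\xi\in L,$$
have trivial common kernel. Thus $\bar{\mathfrak l}$ is also a direct sum of copies of $S$.

*Step 3: the subfield.* The endomorphisms of $S$ form a division ring $\mathcal D$, which contains the maps $\pi u|_S$ for $u\in L$. By (3.4), $\mathcal D$ acts irreducibly on $S\otimes\overline{\mathbf K}$. By Schur's lemma, its centre is the field of scalars
$$\mathbf k=\{c\in\mathbf K:c(Q\cap S)\subset Q\cap S\},$$
which is closed in $\mathbf K$.

The ring $\mathcal D\otimes_{\mathbf k}\mathbf K$ is simple, so it injects into $\operatorname{End}_{\mathbf K}(S)$. Morphisms $\bar{\mathfrak l}\to\mathfrak h$ are matrices over $\mathcal D$. Consequently, morphisms which are linearly independent over $\mathbf k$ remain so over $\mathbf K$.

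The map $\xi\mapsto\operatorname{ad}\xi$ from $H$ to $\operatorname{Hom}_{\mathbf K}(\bar{\mathfrak l},\mathfrak h)$ is $\mathbf K$-linear. It is injective because $(p,d)\ne(2,2)$, and it sends $L$ to morphisms. Hence the $\mathbf k$-span of $L$ has dimension at most $mn$ over $\mathbf k$. Non-degeneracy forces $\mathbf k=\mathbf K$.

Thus $Q\cap S$ is a $\mathbf K$-subspace. It is constant by ergodicity, and nonzero because $s>0$. Semistability applied to this subspace gives $s=1$. By Lemma 3.1(1), $V_w\subset Q$ for all $w\ne0$. ∎

## 4. Growth of dimension

Put $D=\dim V=d^2-1$ and $U_0=\mathfrak{sl}_d(\mathcal O)$. Let $\mathcal M$ be the space of Radon measures $\sigma$ on $V$ with $\sigma(U_0)=1$, with the topology of convergence on compact open sets. Write $\sigma^\#=\sigma/\sigma(U_0)$ for normalization, and $\sigma_U$ for the normalized restriction to a box $U$.

Let $\mathcal L^*$ be the closure of $\{t^\rho L':\rho\ge0,\ L'\in\mathcal L\}$, viewed as a set of subgroups of $\mathfrak h$. Its members are nonzero by Lemma 2.1(3). If $d=2$ they are non-degenerate, since then $\mathcal L^*\subset\bigcup_{0\le i<2a_1}t^i\mathcal L$.

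For a probability measure $\mathbb P$ on $\mathcal M$ and a box $U$, put
$$h(U)=-\mathbb E\log_q\sigma(U).$$
Call $\mathbb P$ a *scenery* if it has the following properties.

- **(S0)** $\mathbb P\{\sigma(t^{-j}U_0)<\zeta\,\sigma(t^jU_0)\}\le q^{3jD}\zeta$ for all $j\ge0$ and $\zeta>0$.
- **(S1)** $\mathbb P$ is invariant under $\sigma\mapsto(t_*\sigma)^\#$.
- **(S2)** For each $j\ge0$, $\mathbb P$ is invariant under choosing $v$ with law $\sigma_{t^jU_0}$ and replacing $\sigma$ by $\sigma(\,\cdot+v)^\#$.
- **(S3)** For some $L'\in\mathcal L$, we have $h(uU)=h(U)$ for all $u\in L'$ and all boxes $U$.
- **(S4)** Almost every $\sigma$ is invariant under translation by some member of $\mathcal L^*$.

Condition (S0) gives tightness and uniform integrability of $\log\sigma(U)$. It also shows that $0\in\operatorname{supp}\sigma$ almost surely. Since $\mathcal L$ and $\mathcal L^*$ are compact, all five conditions pass to weak limits. Hence sceneries form a compact set, on which each $h(U)$ is continuous.

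By (S1), $h(t^{-1}U)-h(U)$ does not depend on $U$. We denote it by $\dim\mathbb P$. By (S2), for $U'\subset U$ the difference $h(U')-h(U)$ is the mean Shannon entropy, in base $q$, of $\sigma_U$ on $U/U'$. Subadditivity of entropy, applied inside $U+U'$, gives for any two boxes
$$h(U\cap U')+h(U+U')\le h(U)+h(U').\tag{4.1}$$

For an integer vector $k=(k_w)$ indexed by the weights, put
$$U(k)=\bigoplus_wt^{-k_w}(U_0\cap V_w),\qquad h(k)=h(U(k)).$$
This is a Lipschitz function with $h(0)=0$. Let $\mathbf 1=(1)_w$ and $\mathbf w=(w)_w$, so that $U(j\mathbf w)=g^{-j}U_0$. Set
$$\Delta(k,v)=h(k+v)+h(k-v)-2h(k).$$
Writing $|v|$ for the coordinatewise absolute value, we have
$$\Delta(k,v+\mathbf 1)=\Delta(k,v)\ge\Delta(k,|v|)\ge0.\tag{4.2}$$
The equality follows from (S1), and the first inequality is (4.1). For the second, repeated shifting and taking absolute values reduces $v$ to a vector of zeros and ones. For such $v$, apply (4.1) to $U(k+v)$ and $U(k+\mathbf 1-v)$. In particular, $h$ is convex along arithmetic progressions.

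**Proposition 4.1.** *Suppose that a scenery satisfies $\Delta(0,j\mathbf w)=0$ for all $j$, and $h(\mathbf w)\le0$. Then $\dim\mathbb P=D$.*

*Proof.* *Linearity.* Let $E$ be the set of $v$ such that $\Delta(0,jv)=0$ for all $j$. By convexity, this means that $j\mapsto h(jv)$ is linear. For $v\in E$ and any $k$, the function $j\mapsto h(k+jv)-h(jv)$ is convex and bounded, hence constant. So $h(k+v)=h(k)+h(v)$, and $E$ is a group.

This group contains $\mathbf 1$ and $\mathbf w$, and by (4.2) it is stable under $v\mapsto|v|$. Hence it contains
$$|\mathbf w-(w+1)\mathbf 1|+|\mathbf w-(w-1)\mathbf 1|-2|\mathbf w-w\mathbf 1|=2e_w,$$
where $e_w$ is a coordinate vector. By convexity it contains $e_w$. Therefore $h(k)=\sum_w\gamma_wk_w$ for some numbers $0\le\gamma_w\le\dim V_w$.

*Independence.* By linearity, the mean entropy of $\sigma_{U(k)}$ modulo $t^{-j}U(k)$ equals the sum of the mean entropies of its weight components. So, almost surely, these components are independent under every $\sigma_{U(k)}$. By (S3) the same holds for $u_*\sigma$, for all $u$ in a countable dense subset of $L'$.

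*Invariance.* Let $I_w\subset V_w$ be the group of translations preserving $\sigma$. Let $P_w$ be the closed group generated by $V_w\cap\operatorname{supp}\sigma$. Since $0\in\operatorname{supp}\sigma$, we have $I_w\subset P_w$. The $w$-component of $\sigma_{U_0}$ is invariant under $I_w\cap U_0$ and is supported in $P_w\cap U_0$. Hence
$$\dim I_w\le\gamma_w\le\dim P_w,\tag{4.3}$$
where the dimensions are defined by expectation under $\mathbb P$.

Fix $u$ in our countable set, choose $j$ with $u\in B_j$, and let $U=t^ig^jU_0$. This box has the form $U(k)$ and is $u$-invariant. Let $Y$ have law $\sigma_U$. Both $Y$ and $uY$ have independent weight components.

Since $u-1$ raises weights, $(uY)_w=Y_w+\Theta_w(Y_{<w})$ for a linear map $\Theta_w$. Also, $(uY)_{<w}$ and $Y_{<w}$ determine each other. So both $Y_w$ and $Y_w+\Theta_w(Y_{<w})$ are independent of $Y_{<w}$. It follows that the law of $Y_w+\Theta_w(y)$ is the same for almost every value $y$ of $Y_{<w}$. By continuity this holds on the whole support, which contains $0$. Letting $i\to\infty$, we obtain
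$$(u-1)\operatorname{supp}\sigma\subset\bigoplus_wI_w .$$

*Conclusion.* The group
$$Q=\bigoplus_{w<0}P_w\oplus\bigoplus_{w\ge0}I_w$$
is therefore $L'$-invariant. It is equivariant under the scaling in (S1). A translation preserving a product probability measure preserves each factor, so by (S4) the group $Q$ contains a member of $\mathcal L^*$. By (4.3),
$$\sum_ww\dim(Q\cap V_w)\le\sum_ww\gamma_w=h(\mathbf w)\le0.$$

Apply Proposition 3.3 to the ergodic components of $\mathbb P$ under scaling. On each of them, either the sum on the left is positive, or $Q=V$ and the sum is zero. Hence $Q=V$ almost surely, and $\gamma_w=\dim V_w$ for $w\ge0$. Since $\sum w\gamma_w\le0=\sum w\dim V_w$, the same holds for $w<0$. Thus $\dim\mathbb P=h(\mathbf 1)=D$. ∎

**Corollary 4.2.** *For each $\eta>0$ there is $r\ge1$ such that every scenery with $\dim\mathbb P\le D-\eta$ satisfies*
$$h(\mathbf w)+r\Delta(0,r\mathbf w)>1/r.$$

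*Proof.* Otherwise choose a counterexample for each $r$. It has $h(\mathbf w)\le1/r$ and $\Delta(0,r\mathbf w)=O(1/r)$. By convexity, $\Delta(0,j\mathbf w)$ is nondecreasing in $j\ge0$. So any limit point contradicts Proposition 4.1. ∎

We now return to $X$. For a compactly supported probability measure $\nu$ and a compact open subgroup $J\subset G$, put
$$f_J(x)=\nu(Jx)/\mu(Jx),\qquad f_\rho=f_{K_\rho}.$$
If $J'\subset J$, then $f_J$ is the $J$-average of $f_{J'}$. In particular $f_{\rho+1}\le q^Df_\rho$ for $\rho\ge1$. For $\epsilon>0$, the quantity $\int f_\rho^\epsilon\,d\nu=\int f_\rho^{1+\epsilon}d\mu$ increases with $\rho$.

Fix $0<\eta<1$ and take $r$ from Corollary 4.2. Given integers $M\ge2$ and $\tau\ge0$, put $\epsilon=1/M$ and
$$\omega(\rho)=\eta\rho+2D\max(\rho-\tau,0),$$
$$\mathcal E(\nu)=\sum_{\rho\ge3M}q^{-\epsilon\omega(\rho)}\int f_\rho^\epsilon\,d\nu,\qquad y(\nu)=\epsilon^{-1}\log_q\mathcal E(\nu).$$
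The series converges because $\omega$ eventually has slope greater than $D$.

**Proposition 4.3.** *For all sufficiently large $M$, the following hold uniformly in $\tau$ and $\nu$.*

1. *$|y(g\nu)-y(\nu)|\ll1$.*
2. *If $\nu$ is invariant under $L'\cap B_M$ for some $L'\in\mathcal L$, and $\int f_{3M}^\epsilon\,d\nu\le\epsilon^2\mathcal E(\nu)$, then*
$$y(g\nu)-y(\nu)+r\big(y(g^r\nu)+y(g^{-r}\nu)-2y(\nu)\big)\le-1/r.$$

*Proof.* For $\rho\ge3M$, the map $k\mapsto t^\rho(k-1)$ induces an isomorphism
$$K_{\rho-M}/K_{\rho+M}\cong t^MU_0/t^{-M}U_0.$$
Let $k_v$ be a lift of $v$. For a box $U$ between $t^{-M}U_0$ and $t^MU_0$, let $K_\rho(U)$ be its preimage. If $\gamma$ lies in a fixed compact subset of $G$, $U$ is fixed and $M$ is large, then $\gamma K_\rho(U)\gamma^{-1}=K_\rho(\gamma U)$.

Choose $(x,\rho)$, with $\rho\ge3M$, according to the probability law
$$\mathcal E(\nu)^{-1}q^{-\epsilon\omega(\rho)}f_\rho(x)^\epsilon\,d\nu(x).\tag{4.4}$$
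Normalize Haar measure on $V$ by $\operatorname{vol}U_0=1$. Let $\sigma_{x,\rho}\in\mathcal M$ have density $f_{\rho+M}(k_vx)/f_\rho(x)$ on $t^MU_0$, and density zero elsewhere. Let $\mathbb P$ be its law and $h$ the associated function. For $U$ as above,
$$\sigma_{x,\rho}(U)=\operatorname{vol}(U)\,f_{K_\rho(U)}(x)/f_\rho(x).\tag{4.5}$$

We first check (S0) for $j\le M$. For fixed $\rho$, the event in question is $\Omega=\{f_{\rho+j}<\zeta q^{2jD}f_{\rho-j}\}$, and
$$\int_\Omega f_\rho^\epsilon\,d\nu\le q^{jD}\int_\Omega f_{\rho-j}^\epsilon f_{\rho+j}\,d\mu\le\zeta q^{3jD}\int f_{\rho-j}^{1+\epsilon}\,d\mu\le\zeta q^{3jD}\int f_\rho^\epsilon\,d\nu .$$
Summing over $\rho$ gives (S0). In particular, for fixed $U$ the variable $\log\sigma(U)$ has a uniform exponential tail.

Let $\mathcal E(\nu,U)$ be the sum defining $\mathcal E(\nu)$ with $f_{K_\rho(U)}$ in place of $f_\rho$. By (4.5), the ratio $\mathcal E(\nu,U)/\mathcal E(\nu)$ is the mean of $(\sigma(U)/\operatorname{vol}U)^\epsilon$. Taylor expansion gives
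$$\epsilon^{-1}\log_q\frac{\mathcal E(\nu,U)}{\mathcal E(\nu)}=-h(U)-\log_q\operatorname{vol}U+O_U(\epsilon).\tag{4.6}$$
Since $\mathcal E(\gamma\nu,U)=\mathcal E(\nu,\gamma^{-1}U)$, we obtain for fixed $j$
$$y(g^j\nu)-y(\nu)=-h(j\mathbf w)+O_j(\epsilon).\tag{4.7}$$
Together with (S0), this proves (1).

Suppose that (2) fails along a sequence $M\to\infty$, with $\tau$, $\nu$ and $L'$ depending on $M$. Pass to a subsequence along which $\mathbb P$ and $L'$ converge. We check that the limit is a scenery. We already have (S0).

*(S1).* By (S0), the mean of $|(f_{\rho-j}/f_\rho)^\epsilon-1|$ is $O_j(\epsilon)$. The function $\omega$ has bounded increments, and by hypothesis $\rho=3M$ has probability at most $\epsilon^2$. So the laws of $(x,\rho)$ and $(x,\rho+1)$ differ by $O(\epsilon)$ in total variation. For $j<M$, the measures $\sigma_{x,\rho+1}$ and $(t_*\sigma_{x,\rho})^\#$ agree on all cosets of $t^{-j}U_0$ in $t^jU_0$. This gives (S1) in the limit.

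*(S2).* Replacing $f_\rho^\epsilon$ by $f_{\rho-j}^\epsilon$ in (4.4) and normalizing changes the law by $O_j(\epsilon)$. The new law is invariant under resampling $x$ from $\nu$ conditioned on $K_{\rho-j}x$. Since $\sigma_{k_vx,\rho}=\sigma_{x,\rho}(\,\cdot+v)^\#$, this resampling induces the operation in (S2).

*(S3).* For bounded $u\in L'$, invariance of $\nu$ gives $\mathcal E(\nu,uU)=\mathcal E(\nu,U)$. Apply (4.6), noting that $uU$ is a locally constant function of $u$.

*(S4).* The measure $\sigma_{x,\rho}$ is invariant under translation by $t^\rho L'\cap t^MU_0$, and $\mathcal L^*$ is compact.

Finally, $\omega(\rho+1)-\omega(\rho)\ge\eta$, so
$$\mathcal E(\nu,t^{-1}U_0)\ge q^{\epsilon\eta}(1-\epsilon^2)\,\mathcal E(\nu).$$
By (4.6), the limit has dimension at most $D-\eta$. By (4.7), it satisfies $h(\mathbf w)+r\Delta(0,r\mathbf w)\le1/r$. This contradicts Corollary 4.2. ∎

For $L'\in\mathcal L$ and $x\in X$, let $\nu_k$ be the image of $\lambda_{L'}$ under $u\mapsto g^kux$. It is invariant under $L'_k\cap B_k$.

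**Theorem 4.4 (Nearly full dimension).** *For every $0<\eta<1$ there are $\epsilon,C>0$ such that, for all $L'$, $x$ and $\tau$, the density $f_\tau$ associated with $\nu_k$ satisfies*
$$\int f_\tau^\epsilon\,d\nu_k\le Cq^{\epsilon\eta\tau}\qquad\text{whenever}\quad k\ge C\big(1+\tau+\log_q\delta(x)^{-1}\big).$$

*Proof.* Fix $M$ large enough for Proposition 4.3, with $d^3\epsilon\le\theta/2$. Constants may now depend on $M$ and $r$. By (2.1) and Proposition 2.3, there is $k_0\ge M$ with $k_0\ll1+\log_q\delta(x)^{-1}$ such that
$$\int f_{3M}^\epsilon\,d\nu_k\le\int\mu(K_{3M}x')^{-\epsilon}\,d\nu_k(x')\ll1\qquad(k\ge k_0).$$
This settles the case $\tau<3M$.

Put $y_k=y(\nu_k)$. Since $f_{\rho+1}\le q^Df_\rho$, the last bound gives $y_{k_0}\le D\tau+O(1)$. It also shows that Proposition 4.3(2) applies to $\nu_k$ whenever $k\ge k_0$ and $y_k$ exceeds a constant. Define
$$z_k=y_k+r\sum_{i=0}^{r-1}(y_{k+i}-y_{k+i-r}).$$
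By Proposition 4.3(1), $z_k=y_k+O(1)$ and $z_k$ has bounded increments. Moreover
$$z_{k+1}-z_k=y_{k+1}-y_k+r(y_{k+r}+y_{k-r}-2y_k).$$
So for $k\ge k_0$, the sequence $z_k$ drops by at least $1/r$ at each step at which it exceeds a constant. Hence $y_k$ is bounded above for $k\ge k_0+rD\tau$. The term $\rho=\tau$ of $\mathcal E(\nu_k)$ gives the result. ∎

## 5. Pointwise equidistribution with an error rate

We use the decay of matrix coefficients on $X$ ([AGP, Theorem 2.1], with the dependence on the level given by [CHH]). There is $\kappa_0>0$ such that for $K_l$-invariant $\varphi,\varphi'\in L^2(X)$ of mean zero and all $\gamma\in G$,
$$|\langle\gamma\varphi,\varphi'\rangle|\ll q^{Dl}\|\gamma\|^{-\kappa_0}\|\varphi\|_2\|\varphi'\|_2.\tag{5.1}$$

*Proof of Theorem 1.1.* We may assume that $\int\varphi\,d\mu=0$ and $\|\varphi\|_\infty\le1$. For $l\le\ell\le k$, put $L''=L'_{k-\ell}$ and
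$$\Phi(x')=\int\varphi(g^\ell ux')\,d\lambda_{L''}(u).$$
Since $\nu_{k-\ell}$ is invariant under $L''\cap B_0$, we have $\int\varphi\,d\nu_k=\int\Phi\,d\nu_{k-\ell}$. The function $\Phi$ is $K_\tau$-invariant for $\tau=(w_++1)\ell$.

We have $\|g^\ell u_Ag^{-\ell}\|\ge q^{2\ell}\|A\|$. By Lemma 2.1(2), $\|A\|\ge q^{-\ell}$ outside a set of $\lambda_{L''}$-measure $O(q^{-\theta\ell})$. So (5.1) gives
$$\|\Phi\|_2^2=\int\langle g^\ell ug^{-\ell}\varphi,\varphi\rangle\,d\lambda_{L''}(u)\ll q^{Dl-2\kappa_1\ell}$$
for some fixed $\kappa_1\in(0,1)$.

Apply Theorem 4.4 to $\nu_{k-\ell}$ with $\eta=\kappa_1/(4w_++4)$. Splitting $X$ according to whether $f_\tau\le q^{2\eta\tau}$, we obtain
$$\left|\int\Phi\,d\nu_{k-\ell}\right|=\left|\int\Phi f_\tau\,d\mu\right|\le q^{2\eta\tau}\|\Phi\|_2+\nu_{k-\ell}\{f_\tau>q^{2\eta\tau}\}\ll q^{Dl-\kappa_1\ell/2}+q^{-\epsilon\eta\tau}.$$
Take $\ell=\lfloor ck\rfloor$ with $c>0$ small. The requirement $l\le\ell$ and the hypothesis of Theorem 4.4 both hold unless $k\ll1+l+\log_q\delta(x)^{-1}$. In that range the theorem is trivial for $C$ large. ∎

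From now on fix $x$, and allow constants to depend on it. Write $\mathbb E$ for integration against $\lambda_L$, and put $x_k=g^kux$. We decrease $\kappa$ when necessary. The rest of this section follows the method of [KSW].

**Proposition 5.1 (Double equidistribution).** *For $K_l$-invariant functions $\varphi,\varphi'$ bounded by $1$ and $0\le i\le j$,*
$$\left|\mathbb E\,\varphi(x_i)\varphi'(x_j)-\mathbb E\,\varphi(x_i)\int\varphi'd\mu\right|\ll q^{Cl-\kappa(j-i)}.$$

*Proof.* We may assume $j\ge i+l$. The function $\varphi(x_i)$ is constant on each coset $u_0(L\cap B_{-i-l})$. On this coset, apply Theorem 1.1 to $\varphi'$ with the group $L_{i+l}$, the point $x'=g^{i+l}u_0x$ and the time $j-i-l$. The error is
$$\ll\min\big(1,\ \delta(x')^{-C}q^{Cl-\kappa(j-i-l)}\big).$$
Use $\min(1,z)\le z^\vartheta$ with $\vartheta=\min(1,\theta/2C)$, and average over $u_0$ by Proposition 2.3. ∎

*Proof of Theorem 1.2.* The group $L$ is a countable union of cosets of $L\cap B_0$, and $x$ is arbitrary. So it suffices to treat $\lambda_L$. We may assume $\varphi\ge0$.

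Put $\varphi_k=\varphi\cdot1_{\{\alpha\le k+1\}}$. By Theorem 1.1 and (2.1), the probabilities of the events $\alpha(x_k)>k+1$ are summable. So almost surely $\varphi_k(x_k)=\varphi(x_k)$ for all large $k$. Again by (2.1),
$$\int(\varphi-\varphi_k)\,d\mu\ll\frac1{k+1},\qquad\|\varphi_k\|_2^2\ll b_k,$$
where $b_k=1$ if $\varphi$ is bounded or $d\ge3$, and $b_k=\log(k+3)$ otherwise.

Let $\bar\varphi_k=\varphi_k-\int\varphi_k\,d\mu$, and fix a small $c>0$. For $i\le j\le(1+c)i$, apply Theorem 1.1 at time $i$ to $\bar\varphi_i\cdot(\bar\varphi_j\circ g^{j-i})$. This function has level at most $l+w_+ci$ and polynomially bounded supremum, so the error is exponentially small in $j$. Its integral is bounded by (5.1). For $j>(1+c)i$, use Proposition 5.1. In both cases
$$|\mathbb E\,\bar\varphi_i(x_i)\bar\varphi_j(x_j)|\ll q^{-\kappa(j-i)}(b_i+b_j).$$
Consequently, for every interval $I$,
$$\mathbb E\Big(\sum_{k\in I}\bar\varphi_k(x_k)\Big)^2\ll\sum_{k\in I}b_k .$$
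The Gál–Koksma lemma [Ha, Lemma 1.5] states that, for nonnegative random variables with bounded means, such a bound implies almost surely
$$\sum_{k<N}\bar\varphi_k(x_k)=O\big(B^{1/2}(\log B)^{3/2+\varepsilon}\big),\qquad B=\sum_{k<N}b_k.$$
This proves the first assertion.

Apply it to $\alpha$ and to the indicators of the countably many compact open subsets of $X$. Almost surely, the empirical measures of $(x_k)$ converge weakly to $\mu$, and their integrals of $\alpha$ converge to $\int\alpha\,d\mu$. Thus $\alpha$ is uniformly integrable with respect to them, and convergence follows for all $\varphi\in C_\alpha(X)$. ∎

## 6. Diophantine approximation with weights

For a bounded Borel set $F'\subset\mathbf K^d\setminus\{0\}$, put $\widehat\chi_{F'}(x)=\#(x\cap F')$. Then $\widehat\chi_{F'}\ll\alpha$. Siegel's mean value formula over $\mathbf K$ [Mor] reads $\int\widehat\chi_{F'}\,d\mu=\operatorname{vol}F'$.

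*Proof of Theorem 1.3.* The map $g$ multiplies $\|\mathbf x\|_\alpha$ by $q$ and divides $\|\mathbf y\|_\beta$ by $q$. Hence, for integers $T$,
$$N_R(T,A)=\sum_{k<T}\widehat\chi_F(g^ku_A\mathbf Z^d).$$
The set $F$ is compact and open, so $\widehat\chi_F$ is $K_l$-invariant for some $l$. Apply Theorem 1.2 with $x=u_{A_0}\mathbf Z^d$. For the second assertion, replace $F$ by $F\cap\mathcal C$ and approximate this set from inside and outside by compact open sets. ∎

Theorem 1.4 will follow from a general zero-one law.

**Proposition 6.1.** *Let $E_k\subset X$ be $K_{l_k}$-invariant sets with $l_k=o(k)$. The set of $u\in L$ such that $g^kux\in E_k$ infinitely often is null or conull. The alternative which occurs is the same for all admissible $L$ and all $x$. The set is null if $\sum\mu(E_k)<\infty$, and conull if $\limsup\mu(E_k)>0$.*

*Proof.* To compare two admissible groups, fix $c>0$ small enough for both. Put $k_b=\lceil(1+c)^b\rceil$. Let $\chi_b$ be the indicator of
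$$\bigcup_{k_b\le k<k_{b+1}}g^{k_b-k}E_k,$$
and let $p_b=\int\chi_b\,d\mu$. The event in question is that $\chi_b(x_{k_b})=1$ for infinitely many $b$.

For large $b$, the function $\chi_b$ has level at most $2w_+ck_b$. Theorem 1.1 gives
$$\mathbb E\,\chi_b(x_{k_b})=p_b+O(q^{-\kappa k_b/2}).$$
So the event is null if $\sum p_b<\infty$.

Suppose that $\sum p_b=\infty$. Choose $B$ with $(1+c)^B\ge3$, and a residue class modulo $B$ on which the series diverges. For $b<b'$ in this class, Proposition 5.1 and the last display bound the covariance of $\chi_b(x_{k_b})$ and $\chi_{b'}(x_{k_{b'}})$ by $O(q^{-\kappa k_{b'}/4})$. These bounds are summable over all pairs. The variance of a partial sum is therefore at most its mean plus a constant. By Chebyshev's inequality, the event is conull.

The numbers $p_b$ are the same for both groups and do not depend on $x$. This proves the comparison, and the last two assertions follow from the definition of $p_b$. ∎

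*Proof of Theorem 1.4.* Put
$$F_k=\{(\mathbf x,\mathbf y):\|\mathbf x\|_\alpha<q^k\psi(q^k\|\mathbf y\|_\beta),\ 1\le\|\mathbf y\|_\beta<q\},\qquad E_k=\{x:x\cap F_k\ne\emptyset\}.$$
Then $A\in W(\psi)$ exactly when $g^ku_A\mathbf Z^d\in E_k$ infinitely often.

Let $\psi_0(T)=T^{-1}(1+\log_qT)^{-2}$. Suppose first that $\psi_0(T)\le\psi(T)\le T^{-1}$ for all large values $T$ of $\|\cdot\|_\beta$. Then $E_k$ has level $O(\log k)$. Since $H$ is admissible, Proposition 6.1 gives the theorem.

For $\psi=\psi_0$, Siegel's formula gives $\sum\mu(E_k)<\infty$. So $W(\psi_0)$ is null both in $H$ and in $A_0+L$, and we may replace any $\psi$ by $\max(\psi,\psi_0)$.

It remains to treat the case where $\psi(T)>T^{-1}$ for arbitrarily large values $T$ of $\|\cdot\|_\beta$. For the function $\min(\psi(T),T^{-1})$, infinitely many $F_k$ contain one fixed nonempty open set. Hence $\limsup\mu(E_k)>0$, and $W(\psi)$ has full measure both in $H$ and in $A_0+L$. ∎
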